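\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varepsilon}
\newcommand{\dz}{\mathrm{Dz}}
\newcommand{\sz}{\mathrm{Sz}}
\newcommand{\conv}{\operatorname{conv}}

\title{An elementary estimate of the Szlenk index of $L_p(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the following theorem of H\'ajek and Schlumprecht, together with Causey's extension of it to uncountable ordinals. If $X$ is a Banach space with $\sz(X)\le\omega^\alpha$, and $1<p<\infty$, then
\[
\sz(X)\le\dz(X)\le\sz(L_p(X))\le\omega^{1+\alpha}.
\]
The proof works directly with the Szlenk derivation. Its main tool is an integral for ordinal-valued functions, obtained by integrating the coefficients of the Cantor normal form and rounding down.
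\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. Two classical conditions characterize the Asplund property of $X$. One asks that nonempty bounded sets in $X^*$ have nonempty relatively weak$^*$-open subsets of arbitrarily small diameter, and the other asks that they have weak$^*$-slices of arbitrarily small diameter (see \cite[Theorem 11.8]{FHHMZ}). Each condition is measured by an ordinal index, and this note concerns the comparison of the two indices.

For a weak$^*$-compact set $K\subset X^*$ and $\vp>0$, let $s_\vp(K)$ be what remains of $K$ after all its relatively weak$^*$-open subsets of diameter less than $\vp$ have been deleted. The iterates are given by $s_\vp^0(K)=K$, by $s_\vp^{\beta+1}(K)=s_\vp(s_\vp^\beta(K))$, and by intersection at limit ordinals. We write $\sz(X,\vp)$ for the first $\beta$ with $s_\vp^\beta(B_{X^*})=\emptyset$, or $\infty$ if there is none. The \emph{Szlenk index}, which goes back to \cite{Sz}, is $\sz(X)=\sup_{\vp>0}\sz(X,\vp)$.

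If only the \emph{weak$^*$-slices} $\{x^*\in K: x^*(x)>a\}$, $x\in X$, $a\in\R$, of diameter less than $\vp$ are deleted, one obtains in the same way the sets $d_\vp^\beta(K)$, the ordinals $\dz(X,\vp)$, and the \emph{weak$^*$-dentability index} $\dz(X)$. Slices are relatively open, so $\sz(X)\le\dz(X)$.

Lancien \cite{La1} showed that for countable values $\dz(X)$ is bounded by a function of $\sz(X)$, and Raja \cite{Ra} proved that $\dz(X)\le\omega^{\sz(X)}$ for all Asplund spaces. The sharp bound was found by H\'ajek and Lancien \cite{HL} when $\sz(X)=\omega$, and by H\'ajek and Schlumprecht \cite[Theorem 1.2]{HS} whenever $\sz(X)$ is countable. Their estimate passes through the Bochner space $L_p(X)=L_p([0,1],X)$. Causey \cite{Ca1,Ca2} later removed the countability assumption, and we prove the result in that generality.

\begin{thm}\label{T:main}
Let $X$ be a Banach space and $1<p<\infty$. If $\alpha$ is an ordinal and $\sz(X)\le\omega^\alpha$, then
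\[
\sz(X)\le\dz(X)\le\sz(L_p(X))\le\omega^{1+\alpha}=
\begin{cases}
\omega^{\alpha+1}&\text{if $\alpha$ is finite,}\\
\omega^{\alpha}&\text{if $\alpha$ is infinite.}
\end{cases}
\]
\end{thm}

The proof in \cite{HS} is a reduction to the spaces $C([0,\beta])$, which had been treated in \cite{HLP}. It uses separable determination of the indices \cite{La1}, a theorem of Zippin \cite{Zi}, the description of the Szlenk index by weakly null trees \cite{AJO}, and a method for transferring trees between nearby spaces. The proof in \cite{Ca2} uses games on well-founded trees, stabilization theorems for transfinite convex averages, and concavity estimates for an auxiliary lattice. It also covers operators and general weak$^*$-compact sets, and gives power type estimates, which we do not consider.

The argument below needs none of these tools. From Banach space theory it uses only weak$^*$-compactness, the Hahn--Banach theorem, and the uniform convexity (hence reflexivity) of $L_q(\ell_q^n)$ for $1<q<\infty$. All ordinals $\alpha$ are handled at once, and separability plays no role. For background on the two indices see \cite{La2}.

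\section{Proof of the main result}

We prove four lemmas, combine them in one transfinite induction (Proposition \ref{P:small}), and then deduce the theorem. The new ingredient is the integral \eqref{E:J} with Lemma \ref{L:J}. It converts a decrease of ordinals on a set of definite measure into the decrease of a single ordinal.

Throughout, $\vp>0$ is fixed, $1/p+1/q=1$, and $B$ is the closed unit ball of $L_p(X)^*$. A function on $[0,1]$ is \emph{simple} if it is measurable and has finitely many values. A simple function $u:[0,1]\to X^*$ acts on $L_p(X)$ by $\langle u,f\rangle=\int_0^1\langle u(t),f(t)\rangle\,dt$, and this functional has norm $(\int_0^1\|u(t)\|^q\,dt)^{1/q}$. Let $\Sigma$ be the set of such functions of norm at most $1$. It is convex and norms $L_p(X)$, so it is weak$^*$-dense in $B$.

The middle inequality of the theorem is due to Lancien \cite[Lemma 1]{La2}, who stated it for $p=2$. We include the standard argument.

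\begin{lem}\label{L:Dz}
$\dz(X,3\vp)\le\sz(L_p(X),\vp)$.
\end{lem}

\begin{proof}
Put $D_\beta=d_{3\vp}^\beta(B_{X^*})$. It suffices to show by induction that every step function with values in $D_\beta$ belongs to $s_\vp^\beta(B)$. Only the successor step needs proof.

Let $u=\sum_j x_j^*1_{I_j}$, where finitely many intervals $I_j$ partition $[0,1]$ and $x_j^*\in D_{\beta+1}$. Every slice of $D_\beta$ containing $x_j^*$ has diameter at least $3\vp$, so it meets
\[
A_j=\{y^*\in D_\beta:\|y^*-x_j^*\|\ge\vp\}.
\]
By the Hahn--Banach theorem, $x_j^*$ lies in the weak$^*$-closure of $\conv A_j$. Let $M$ be the set of step functions $v$ with $v(I_j)\subset A_j$ for all $j$. Then $M\subset s_\vp^\beta(B)$ by the induction hypothesis, and $\|u-v\|\ge\vp$ for $v\in M$.

If $y_j^*\in\conv A_j$, then $\sum_j y_j^*1_{I_j}$ is a weak$^*$-limit of elements of $M$. Indeed, cut $I_j$ into $n$ equal intervals, and on each of them take the points of $A_j$ in the proportions that give $y_j^*$. As $n\to\infty$ we have convergence on every continuous $f$, and these are dense in $L_p(X)$. Since the maps $y^*\mapsto y^*1_{I_j}$ are weak$^*$-continuous, $u$ also lies in the weak$^*$-closure of $M$. Hence $u\in s_\vp^{\beta+1}(B)$.
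\end{proof}

The next lemma accounts for the factor $\omega$ in $\omega^{1+\alpha}=\omega\cdot\omega^\alpha$. It is a dual form of an observation that serves the same purpose in \cite{Ca2}: the quotient $L_p(X)/L_p(Z)$ has Szlenk index at most $\omega$ when $Z$ has finite codimension.

\begin{lem}\label{L:uc}
Let $Z\subset X$ be a closed subspace of finite codimension, $K\subset B$ a weak$^*$-compact set, and $V\subset L_p(X)^*$ a weak$^*$-open set. Suppose that $\langle\psi,f\rangle\le2\vp$ for all $\psi\in V\cap K$ and all simple $f\in B_{L_p(Z)}$. Then $V\cap s_{5\vp}^\omega(K)=\emptyset$.
\end{lem}

\begin{proof}
Let $Y=L_p(Z)^\perp\subset L_p(X)^*$. Writing $X=Z\oplus G$, we see that $Y$ is isomorphic to $L_p(G)^*$, and thus to $L_q(\ell_q^{\dim G})$. So $Y$ has an equivalent uniformly convex norm $|\cdot|$, which we scale so that $|y|\le1$ whenever $\|y\|\le1+2\vp$. By uniform convexity there is $\eta>0$ such that, for every real $\lambda\le1$,
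\begin{equation}\label{E:uc}
|y_1|,|y_2|\le\lambda\ \text{ and }\ \Big|\frac{y_1+y_2}2\Big|>\lambda-\eta
\quad\Longrightarrow\quad\|y_1-y_2\|\le\frac\vp2.
\end{equation}
(For small $\lambda$ the conclusion is automatic, and for the other values one divides by $\lambda$.) Put
\[
C_\lambda=\{y\in Y:|y|\le\lambda\}+2\vp B.
\]
These sets are weak$^*$-compact, as $Y$ is reflexive, and they are empty for $\lambda<0$. It is therefore enough to show that $V\cap s_{5\vp}^n(K)\subset C_{1-n\eta}$ for all $n<\omega$.

For $n=0$, extend the restriction of $\psi\in V\cap K$ to $L_p(Z)$ to a functional $b\in2\vp B$. Then $\psi-b\in Y$ and $|\psi-b|\le1$.

Assume the inclusion for $n$, put $\lambda=1-n\eta$, and let $\psi\in V\cap s_{5\vp}^n(K)$ lie outside $C_{\lambda-\eta}$. Choose a convex weak$^*$-open set $H\ni\psi$ that misses $C_{\lambda-\eta}$. Take two points $y_i+b_i$ of $H\cap C_\lambda$, with $|y_i|\le\lambda$ and $\|b_i\|\le2\vp$. Their midpoint is in $H$, so $|(y_1+y_2)/2|>\lambda-\eta$. By \eqref{E:uc} their distance is at most $\vp/2+4\vp$. Thus $H\cap V\cap s_{5\vp}^n(K)$ has diameter less than $5\vp$, and $\psi\notin s_{5\vp}^{n+1}(K)$.
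\end{proof}

We now define the integral. For an ordinal $\sigma$, let $c_\xi(\sigma)\in\{0,1,2,\dots\}$ be the coefficient of $\omega^\xi$ in its Cantor normal form. Recall that two distinct ordinals are ordered in the same way as their coefficients at the largest exponent where these differ.

Put $\delta=\vp^q$. Let $\mu$ be a positive measure of mass at most $1$ on the Lebesgue measurable subsets of $[0,1]$, and let $g$ be a simple ordinal-valued function. Put $a_\xi(g)=\int c_\xi(g(t))\,d\mu(t)$, list the finitely many exponents with $a_\xi(g)>0$ as $\xi_1>\dots>\xi_m$, and define
\begin{equation}\label{E:J}
J_\mu(g)=\sum_{k=1}^m\omega^{\xi_k}\Big\lfloor\frac{2^k a_{\xi_k}(g)}{\delta}\Big\rfloor .
\end{equation}
The terms are added in the order $k=1,\dots,m$, and the empty sum is $0$. Rounding real quantities to get ordinal ranks is a familiar device in termination proofs for programs (see, e.g., \cite{Le}). Here it replaces the transfinite averages of \cite{Ca1,Ca2}.

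\begin{lem}\label{L:J}
\emph{(a)} If $S$ is a finite set of ordinals, then $J_\mu(g)$ takes only finitely many values as $\mu$ varies and $g$ ranges over the $S$-valued simple functions.

\emph{(b)} Let $h\le g$ be simple ordinal-valued functions with $\mu\{h<g\}\ge\delta$. Then there is a measurable set $A$ such that the function $g'$, equal to $h$ on $A$ and to $g$ elsewhere, satisfies $J_\mu(g')<J_\mu(g)$.
\end{lem}

\begin{proof}
(a) Only the finitely many exponents that occur in members of $S$ can occur in \eqref{E:J}. Hence $m$ is bounded in terms of $S$, and so are the numbers $a_\xi(g)$.

(b) When $h(t)<g(t)$, let $\xi(t)$ be the largest exponent at which $h(t)$ and $g(t)$ differ. Then
\[
c_{\xi(t)}(g(t))\ge c_{\xi(t)}(h(t))+1.
\]
In particular, any value which $\xi(t)$ takes on a set of positive measure is one of the exponents $\xi_1,\dots,\xi_m$ associated with $g$. So the sets $A_k=\{t: h(t)<g(t),\ \xi(t)=\xi_k\}$ have total measure at least $\delta$, and $\mu(A_k)\ge2^{-k}\delta$ for some $k$. With $A=A_k$ we get
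\[
a_\xi(g')=a_\xi(g)\ \text{ for }\xi>\xi_k,
\qquad
a_{\xi_k}(g')\le a_{\xi_k}(g)-2^{-k}\delta .
\]
Thus $J_\mu(g')$ and $J_\mu(g)$ have the same coefficients at all exponents above $\xi_k$. The coefficient of $\omega^{\xi_k}$ in $J_\mu(g')$ is $\lfloor2^ka_{\xi_k}(g')/\delta\rfloor$, also when $a_{\xi_k}(g')=0$. It is smaller by at least $1$ than the corresponding coefficient of $J_\mu(g)$.
\end{proof}

From now on assume that $\sz(X,\vp)<\infty$. The functions to be integrated come from the Szlenk derivation in $X^*$. By compactness, every nonempty weak$^*$-compact set $K\subset B_{X^*}$ has a \emph{rank} $r(K)$, the largest $\beta$ such that $K$ meets $s_\vp^\beta(B_{X^*})$.

Say that $x^*\in X^*$ \emph{detects} $x\in X$ if $x^*(x)>\vp\|x^*\|\,\|x\|$. For a finite set $E\subset X$ and $x^*\in X^*$, put
\[
K_E(x^*)=\{y^*\in B_{X^*}: y^*(x)\ge\vp\|x\|\text{ for all $x\in E$ detected by $x^*$}\}.
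\]
This set is weak$^*$-compact. It is nonempty, since it contains $x^*/\|x^*\|$ if $x^*\ne0$ and equals $B_{X^*}$ if $x^*=0$. Define
\[
r_E(x^*)=r(K_E(x^*)).
\]
For a fixed $E$ there are only finitely many sets $K_E(x^*)$, so $r_E$ takes finitely many values. Also $r_{E'}\le r_E$ if $E\subset E'$. The following compactness argument is the one that underlies the tree descriptions of the Szlenk index (compare \cite{AJO,Ca2}).

\begin{lem}\label{L:rank}
For each finite $E\subset X$ there is a closed subspace $Z\subset X$ of finite codimension such that $r_{E'}(x^*)<r_E(x^*)$ whenever $E'\supset E$ is finite and $x^*$ detects an element of $E'\cap Z$.
\end{lem}

\begin{proof}
Consider the finitely many weak$^*$-compact sets
\[
T(x^*)=K_E(x^*)\cap s_\vp^{r_E(x^*)}(B_{X^*}),\qquad x^*\in X^*.
\]
The set $T(x^*)$ misses $s_\vp^{r_E(x^*)+1}(B_{X^*})$, so by compactness it is covered by finitely many sets of diameter less than $\vp$. Hence there is a finite set $F\subset X^*$ such that every point of every $T(x^*)$ is at distance less than $\vp$ from $F$. Let $Z$ be the intersection of the kernels of the members of $F$.

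If $x^*$ detects $z\in E'\cap Z$, then $z\ne0$, and $y^*(z)<\vp\|z\|$ for all $y^*\in T(x^*)$. Therefore $K_{E'}(x^*)\subset K_E(x^*)\setminus T(x^*)$, and the latter set misses $s_\vp^{r_E(x^*)}(B_{X^*})$.
\end{proof}

For $u\in\Sigma$, write $\mu_u$ for the measure $\|u(t)\|^q\,dt$, and $J_u$ for $J_{\mu_u}$. Call a weak$^*$-open set $V\subset L_p(X)^*$ \emph{$\beta$-small} if there are a finite set $E\subset X$ and a finite set $S$ of ordinals with the following property: for every $u\in V\cap\Sigma$ there is a simple function $g:[0,1]\to S$ such that
\begin{equation}\label{E:small}
g\ge r_E\circ u\qquad\text{and}\qquad J_u(g)<\beta .
\end{equation}

\begin{prop}\label{P:small}
If $V$ is $\beta$-small, then $V\cap s_{5\vp}^{\omega\cdot\beta}(B)=\emptyset$.
\end{prop}

\begin{proof}
We use induction on $\beta$. A $0$-small set misses $\Sigma$, and hence misses $B$ by density. If $\beta$ is a limit ordinal, then by Lemma \ref{L:J}(a) a $\beta$-small set is $\beta'$-small for some $\beta'<\beta$, and the induction hypothesis applies.

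Assume the statement for $\beta$, and let $V$ be $(\beta+1)$-small, as witnessed by $E$ and $S$. Let $Z$ be given by Lemma \ref{L:rank} for $E$. We claim that for every simple $f\in B_{L_p(Z)}$ the set
\[
V_f=\{\psi\in V:\langle\psi,f\rangle>2\vp\}
\]
is $\beta$-small, as witnessed by $E'=E\cup f([0,1])$ and $S'=S\cup r_{E'}(X^*)$.

Let $u\in V_f\cap\Sigma$, and choose a simple $g:[0,1]\to S$ with $g\ge r_E\circ u$ and $J_u(g)\le\beta$. Let $D$ be the set of $t$ for which $u(t)$ detects $f(t)$. H\"older's inequality gives
\[
2\vp<\langle u,f\rangle
\le\vp\int_0^1\|u(t)\|\,\|f(t)\|\,dt+\int_D\|u(t)\|\,\|f(t)\|\,dt
\le\vp+\mu_u(D)^{1/q},
\]
so $\mu_u(D)>\delta$. The function $h=r_{E'}\circ u$ satisfies $h\le g$ everywhere, and $h<g$ on $D$ by Lemma \ref{L:rank}. Lemma \ref{L:J}(b) now provides a simple $g':[0,1]\to S'$ with $g'\ge h$ and $J_u(g')<J_u(g)\le\beta$. This proves the claim.

By the induction hypothesis, every $V_f$ misses $K=s_{5\vp}^{\omega\cdot\beta}(B)$. This is exactly the assumption of Lemma \ref{L:uc}. Hence $V$ misses $s_{5\vp}^\omega(K)=s_{5\vp}^{\omega\cdot(\beta+1)}(B)$.
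\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The first inequality is immediate, and the second follows from Lemma \ref{L:Dz}. For the third, let $\vp>0$ and $\gamma=r(B_{X^*})$. Then $\gamma<\sz(X,\vp)\le\omega^\alpha$, so all exponents in the normal form of $\gamma$ are less than $\alpha$. By \eqref{E:J}, the constant function $g=\gamma$ satisfies $J_u(g)<\omega^\alpha$ for all $u\in\Sigma$. Since $r_\emptyset$ is identically $\gamma$, the whole space $L_p(X)^*$ is $\omega^\alpha$-small, with $E=\emptyset$ and $S=\{\gamma\}$. Proposition \ref{P:small} yields
\[
\sz(L_p(X),5\vp)\le\omega\cdot\omega^\alpha=\omega^{1+\alpha},
\]
and it remains to take the supremum over $\vp$.
\end{proof}

We close with two remarks. First, the proof gives a bound for each $\vp$ separately: if $\sz(X,\vp)=\gamma+1$ and $N>2\vp^{-q}$ is an integer, then
\[
\sz(L_p(X),5\vp)\le\omega\cdot(\gamma\cdot N+1).
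\]
Indeed, for the constant function $g=\gamma$ we have $J_u(g)=0$ if $\gamma=0$, and $J_u(g)<\omega^\xi\cdot nN\le\gamma\cdot N$ if $\gamma$ has leading term $\omega^\xi\cdot n$. Second, the factor $\omega$ in Theorem \ref{T:main} cannot be dropped. For finite $n$, the space $X=C([0,\omega^{\omega^n}])$ has $\sz(X)=\omega^{n+1}$ by \cite{Sa} and $\dz(X)=\omega^{n+2}$ by \cite[Theorem 2]{HLP}.

\end{document}
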